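\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\defi}{\stackrel{\mathrm{def}}{=}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wl}{w_{1},\ldots,w_{\ell}}
\newcommand{\trwl}{\mathcal{T}r_{\wl}}
\newcommand{\wedger}{{\textstyle\bigvee^{r}S^{1}}}
\newcommand{\sur}{\mathsf{Surfaces}^{*}}
\newcommand{\I}{\mathcal{I}}
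\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\title{Matrix Group Integrals, Surfaces, and Mapping Class Groups:\\
A Short Proof for $\Or(n)$ and $\Sp(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evaluate finitely many words at independent Haar-random elements of $\Or(n)$. Magee and Puder expanded the expected product of the resulting traces as a Laurent series in $(n-1)^{-1}$, whose coefficients are sums of $L^{2}$-Euler characteristics of subgroups of mapping class groups. We give a short proof of their theorem.

In place of their complex of transverse maps we use a simplicial complex of arc systems. It is contractible because the inclusion of any finite subcomplex factors, up to homotopy, through a product of trees. Its free orbits of simplices are the terms of a geometric series for the inverse of a Gram matrix. The same computation covers $\Sp(n)$. We also correct the explicit range of $n$ in which the series converges.
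\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\wl$ are fixed elements of a free group $\F_{r}$ with basis $B=\{x_{1},\ldots,x_{r}\}$. The symbol $G(n)$ stands for $\Or(n)$ or for $\Sp(n)$, the latter being the group of unitary $2n\times2n$ matrices that preserve the standard symplectic form on $\CC^{2n}$. We study the integrals
\[
\trwl^{G}(n)\defi\int_{G(n)^{r}}\prod_{j=1}^{\ell}\tr w_{j}(g_{1},\ldots,g_{r})\,dg_{1}\cdots dg_{r}
\]
with respect to Haar probability measure. They are unchanged when an automorphism of $\F_{r}$ is applied to the words. Extending their work on unitary groups \cite{MP1}, Magee and Puder \cite{MP2} found an expansion of these integrals in which every term has the same invariance. The purpose of this paper is to prove their expansion by a much shorter route.

\subsection{The main theorem}

Let $\wedger$ be the wedge of $r$ oriented circles, one for each generator, with base point $o$. Thus $\pi_{1}(\wedger,o)=\F_{r}$. The following notions are those of \cite{MP2}.

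\begin{defn}[Admissible maps]\label{def:admissible}
Let $\Sigma$ be a compact surface without closed components. It may be disconnected or non-orientable. Suppose that it has $\ell$ boundary circles, which are numbered, oriented and based. A map $f\colon\Sigma\to\wedger$ is \emph{admissible} if it sends the base points to $o$ and the $j$th boundary circle to a loop representing $w_{j}$.

We write $(\Sigma,f)\approx(\Sigma',f')$ if some homeomorphism $\phi\colon\Sigma\to\Sigma'$ respects the numbering, orientations and base points of the boundary circles, and $f'\circ\phi$ is homotopic to $f$ relative to the base points. The set of equivalence classes is $\sur(\wl)$.

Let $\MCG(\Sigma)$ be the mapping class group of $\Sigma$, with the boundary fixed pointwise. The subgroup that preserves the homotopy class of $f$ is denoted $\MCG(f)$.
\end{defn}

Spell each $w_{j}\neq1$ as a reduced word, and each $w_{j}=1$ as $x_{1}x_{1}^{-1}$. Let $2L_{x}$ be the total number of occurrences of $x^{\pm1}$ in these spellings, and put
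\[
L\defi\sum_{x\in B}L_{x},\qquad N\defi\max_{x\in B}L_{x},\qquad Q\defi\frac{1}{\log2}\sum_{x\in B}L_{x}^{2}.
\]
We write $\chi^{(2)}$ for the $L^{2}$-Euler characteristic of a group (see \S\ref{subsec:L2}).

\begin{thm}[{Magee--Puder \cite[Thm.~1.5]{MP2}}]\label{thm:main}
For every $[(\Sigma,f)]\in\sur(\wl)$, the number $\chi^{(2)}(\MCG(f))$ is defined and is an integer. For each value of $\chi(\Sigma)$, it is non-zero for only finitely many classes. Moreover,
\begin{align}
\trwl^{\Or}(n)&=\sum_{[(\Sigma,f)]\in\sur(\wl)}(n-1)^{\chi(\Sigma)}\,\chi^{(2)}(\MCG(f))&&(n>2N),\label{eq:main-O}\\
\trwl^{\Sp}(n)&=(-1)^{\ell}\sum_{[(\Sigma,f)]\in\sur(\wl)}(-2n-1)^{\chi(\Sigma)}\,\chi^{(2)}(\MCG(f))&&(n\ge N).\label{eq:main-Sp}
\end{align}
In these ranges the right hand sides are absolutely convergent Laurent series in $(n-1)^{-1}$ and $(2n+1)^{-1}$, respectively. For $n>Q+1$ they converge absolutely even before terms with equal exponents are collected.
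\end{thm}

\begin{rem}
In \cite{MP2} formula (\ref{eq:main-O}) is asserted for $n$ larger than some constant $M$, which the arXiv version specifies as $N/\log2$. That value is too small. For $w=[x,y]^{2}$ the series converges only when $n>2N$; see Example \ref{ex:range}.
\end{rem}

\subsection{Earlier work and the new argument}

The proof in \cite{MP2} lets $\MCG(f)$ act on a contractible complex and matches the free orbits of cells with terms coming from the Weingarten calculus. We keep this plan. We also keep two ideas of that paper: the shift from $n$ to $n-1$ comes from allowing M\"obius bands alongside discs, and Dehn twists show that the other cells contribute nothing. The construction of surfaces from matchings goes back to Culler \cite{Cu}. The simplifications are the following.

\paragraph{The complex.} The complex of \cite{MP1,MP2} is polysimplicial. Its cells are classes of transverse maps, which record both arcs and closed curves and are subject to three restrictions. Its contractibility is the key ingredient of \cite{MP1}. It is proved there by an analysis of systems of null-arcs, which \cite{MP2} adapts to non-orientable surfaces.

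We use a simplicial complex that records arcs only. (For incompressible maps, a poset of arc systems was used in \cite{MP0}.) An equivariant map to a tree determines a point of this complex: take the arcs in a level set and average over the level. Contractibility follows from this formula and a carrier argument (\S\ref{subsec:contractible}). The idea of comparing such a complex with a contractible space of maps by means of level sets is borrowed from Hatcher's second proof in \cite{Ha}, for maps to a circle; that paper builds on \cite{BBM}. Hatcher needs a reduction procedure to remove unwanted closed curves. We can simply discard all of them.

\paragraph{The series.} In \cite{MP2} the expansion of the Weingarten function in $n^{-1}$ from \cite{CS} is resummed into an expansion in $(n-1)^{-1}$, a parameter also used by Novaes \cite{No}. We invert a single Gram matrix by a geometric series, directly in the shifted parameter.

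\paragraph{The symplectic group.} In \cite{MP2} formula (\ref{eq:main-Sp}) rests on a combinatorial comparison of signs, which occupies an appendix. Following a suggestion of Deligne reported in \cite[\S1.3]{MP2}, we regard $\CC^{2n}$ as an odd vector space, which gives the sign convention of the Brauer category \cite{LZ}. One computation then serves for both groups.

\subsection{Notation and paper organization}

An \emph{arc} is a properly embedded interval in a surface. Homotopies of paths fix the ends unless we say otherwise.

Section \ref{sec:maps} defines diagrams, and the arc systems that correspond to them. Section \ref{sec:series} writes $\trwl^{G}(n)$ as a sum over diagrams. Section \ref{sec:complex} constructs the complex and proves that it is contractible. Section \ref{sec:action} computes stabilizers and proves Theorem \ref{thm:main}. Section \ref{sec:examples} gives two examples.

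No result of \cite{MP0,MP1,MP2} is used in the proof. We quote the first fundamental theorem of invariant theory, standard facts about arcs on surfaces, and general theorems on $L^{2}$-Betti numbers. To obtain the stated ranges of $n$, rather than all large $n$, we also quote the eigenvalues of the Gram matrix.

\section{Maps on surfaces}\label{sec:maps}

\subsection{Letters and heights}

View each circle of $\wedger$ as $[0,1]$ with both ends attached to $o$. Every point other than $o$ then has a \emph{height} in $(0,1)$. The universal cover of $\wedger$ is a tree $T$ with edges of length one, and heights lift to $T$.

Let $C$ be a union of $\ell$ based oriented circles, the $j$th of which is divided into one edge for each symbol in the spelling of $w_{j}$. We call these $2L$ edges \emph{letters}, and denote the set of letters by $\I$. Let $\gamma\colon C\to\wedger$ read the words: on a letter $x^{\pm1}$ it runs once around the circle of $x$, forwards or backwards. Pulling back heights by $\gamma$ gives each letter a lower end, an upper end and an upward direction.

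We use the following form of the asphericity of $\wedger$.
\begin{itemize}
\item[(H)] Suppose that two maps $\Sigma\to\wedger$ agree on a set $Y$ that meets every component, and send each path with ends in $Y$ to homotopic paths. Then they are homotopic relative to $Y$.
\end{itemize}
Indeed, one lifts the two maps to $T$ and moves from one to the other along geodesics. In view of (H), we assume from now on that admissible maps satisfy $\partial\Sigma=C$ and $f|_{C}=\gamma$, that the homeomorphisms in Definition \ref{def:admissible} are the identity on $C$, and that homotopies of admissible maps are relative to $C$.

\subsection{Construction of surfaces from matchings}

A \emph{matching} is a partition of $\I$ into pairs, such that the two letters in a pair belong to the same generator. Let $\M$ be the set of matchings. It is empty if some $2L_{x}$ is odd.

Given $m_{0},\ldots,m_{k}\in\M$, choose heights $t_{0}<\cdots<t_{k}$ and take a collar $C\times[0,1]$, with $C=C\times\{0\}$. For every $i$ and every pair in $m_{i}$, attach a thin band to $C\times\{1\}$, joining the points of height $t_{i}$ in the two letters. Attach it so that the upward directions at its two ends point to the same side of the band. Call the resulting surface $S(m_{0},\ldots,m_{k})$. Its boundary circles other than $C$ are called \emph{holes}. There are two kinds.
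\begin{itemize}
\item The holes running between the bands of $m_{i-1}$ and those of $m_{i}$ form the $i$th \emph{layer}. Their number is $c(m_{i-1},m_{i})$, where $c(m,m')$ counts the cycles of the graph $m\cup m'$ on $\I$. Note that $c(m,m')\le L$, with equality exactly when $m=m'$.
\item The remaining holes number $c_{o}(m_{0},m_{k})$. Here $c_{o}(m,m')\le2L$ counts the cycles of the following graph on the $4L$ ends of letters: lower ends are paired by $m$, upper ends are paired by $m'$, and two ends are joined if they meet at a vertex of $C$.
\end{itemize}

\begin{defn}[Diagrams]\label{def:diagram}
A \emph{diagram} $\dd$ of length $k=k(\dd)\ge0$ is a sequence $m_{0},\ldots,m_{k}\in\M$, together with a choice of a disc or a M\"obius band to fill each hole, such that no layer is filled by $L$ discs. The filled surface is $\Sigma_{\dd}$.
\end{defn}

The collar and the M\"obius bands have Euler characteristic zero, so
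\begin{equation}
\chi(\Sigma_{\dd})=\#\{\text{discs of }\dd\}-(k+1)L.\label{eq:chi}
\end{equation}
A layer has at most $L-1$ discs, whence $\chi(\Sigma_{\dd})\le L-k$. In particular, \emph{only finitely many diagrams have a given Euler characteristic}.

Extend $\gamma$ over the collar by projection, and over the bands so that it is constant along them. Cutting $\wedger$ at the heights $t_{0},\ldots,t_{k}$ leaves a forest, and every hole is mapped into this forest. So the map extends over the fillings, to an admissible map $f_{\dd}\colon\Sigma_{\dd}\to\wedger$.

\subsection{Slices and stacks}

\begin{defn}[Slices and stacks]
Let $(\Sigma,f)$ be admissible. A \emph{slice} is a family of disjoint arcs that has exactly one endpoint in the interior of each letter, such that every arc $\alpha$ in it satisfies:
\begin{itemize}
\item[(S1)] the path $f|_{\alpha}$ is homotopic to a path that avoids $o$;
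\item[(S2)] the upward directions at the two ends of $\alpha$ point to the same side of $\alpha$.
\end{itemize}
A \emph{stack} is a sequence $(a_{0},\ldots,a_{k})$ of disjoint slices that meet every letter in order of increasing height. Its \emph{pieces} are the components of the surface obtained by cutting $\Sigma$ along all of its arcs. As in \cite{MP2}, it is \emph{almost-filling} if every piece is a disc or a M\"obius band.
\end{defn}

Whenever convenient we slide the ends of a stack along the letters, so that $a_{i}$ ends at height $t_{i}$. In particular, when two stacks of the same length are compared, they are given the same endpoints.

By (S1), the slice $a_{i}$ defines a matching $m_{i}$. By (S2), a regular neighborhood of the union of $C$ and the stack is a copy of $S(m_{0},\ldots,m_{k})$. The holes thus correspond to the boundary circles of the pieces, and each of these circles contains a segment of $C$. By (S1) we can homotope $f$ to be constant on the arcs, and then these circles are mapped into the forest above. Hence
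\begin{equation}
\text{every boundary circle of a piece has nullhomotopic image under }f.\label{eq:null}
\end{equation}
For example, the cores of the bands, extended across the collar, form an almost-filling stack in $(\Sigma_{\dd},f_{\dd})$.

\begin{lem}\label{lem:rigid}
Suppose that $(\Sigma,f)$ and $(\Sigma',f')$ carry almost-filling stacks with the same sequence of matchings and the same type of piece at each hole. Then there is a homeomorphism $\phi\colon\Sigma\to\Sigma'$, the identity on $C$, that carries one stack to the other and satisfies $f'\circ\phi\simeq f$.
\end{lem}

\begin{proof}
The two regular neighborhoods are copies of the same surface. Any homeomorphism between the boundaries of two discs, or of two M\"obius bands, extends to the interiors. This gives $\phi$.

By (S1), the maps $f$ and $f'\circ\phi$ send each arc of the stack to homotopic paths. Both maps are trivial on the fundamental group of each piece, by (\ref{eq:null}) and because $\F_{r}$ is torsion-free. So a path across a piece can be replaced by a path along its boundary without changing the homotopy class of either image. Now (H) applies with $Y=C$.
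\end{proof}

\section{A combinatorial Laurent series for \texorpdfstring{$\trwl^{G}(n)$}{the trace integral}}\label{sec:series}

\subsection{A rational function}

Let $A(\nu)$ be the $\M\times\M$ matrix with entries $\nu^{c(m,m')}$, and define a rational function
\[
W(\nu)\defi\sum_{m,m'\in\M}\nu^{c_{o}(m,m')}\left(A(\nu)^{-1}\right)_{m,m'}.
\]
If $\M$ is empty, then $W=0$. Otherwise $A(\nu)$ is the tensor product, over $x\in B$, of the corresponding matrices for all pairings of $2L_{x}$ points. The eigenvalues of the factor belonging to $x$ are the products $\prod_{(i,j)\in\lambda}(\nu+2j-i-1)$ over the boxes of a partition $\lambda$ of $L_{x}$; see \cite{CM} or \cite[\S3]{ZJ}. Since $|2j-i|\le2N-1$,
\begin{equation}
A(\nu)\text{ is invertible for all }\nu\in\CC\text{ with }|\nu-1|>2N-1.\label{eq:invertible}
\end{equation}

Set $(\varepsilon,\nu)=(1,n)$ if $G=\Or$, and $(\varepsilon,\nu)=(-1,-2n)$ if $G=\Sp$. The next statement is the Weingarten formula \cite{CS} in the form we need.

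\begin{prop}\label{prop:weingarten}
If $A(\nu)$ is invertible, then $\trwl^{G}(n)=\varepsilon^{\ell}\,W(\nu)$.
\end{prop}

\begin{proof}
Let $V$ be $\CC^{n}$ or $\CC^{2n}$, with its $G(n)$-invariant bilinear form $b$. Let $\theta\in V\otimes V$ be the tensor whose matrix is inverse to that of $b$, so that
\begin{equation}
(b\otimes1)(1\otimes\theta)=(1\otimes b)(\theta\otimes1)=1_{V}.\label{eq:zigzag}
\end{equation}
We permute tensor factors by the rule $u\otimes v\mapsto\varepsilon\,v\otimes u$. For $\Sp$ this means working in the symmetric monoidal category of super vector spaces, with $V$ purely odd. Under this rule $b$ and $\theta$ are symmetric for both groups. Consequently, a complete contraction of copies of $b$, $\theta$ and elements of $G(n)$ does not depend on any ordering of the factors, and is the product of the values of its closed loops.

To evaluate a loop, use $b(gu,v)=b(u,g^{-1}v)$ to gather its matrices in one place. This inverts those that point backwards along the loop. If $g$ is their product, (\ref{eq:zigzag}) reduces the loop to $b((g\otimes1)\theta)$, which equals $\varepsilon\tr g$ because the matrix of $b$ is $\varepsilon$ times its transpose. In particular, a loop without matrices has value $\nu$.

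For $m\in\M$, let $\theta_{m}\in V^{\otimes\I}$ and $b_{m}\in(V^{\otimes\I})^{*}$ be the products of copies of $\theta$ and of $b$ over the pairs of $m$. Then $b_{m'}(\theta_{m})=\nu^{c(m,m')}$. Let $g_{I}$ be the matrix substituted for the generator of the letter $I$, and put
\[
P\defi\int_{G(n)^{r}}\bigotimes_{I\in\I}g_{I}\ \in\ \mathrm{End}(V^{\otimes\I}).
\]
The image of $P$ consists of $G(n)^{r}$-invariant vectors. By the first fundamental theorem of invariant theory \cite{We}, these are spanned by the $\theta_{m}$. So $P=\sum_{m}\theta_{m}\lambda_{m}$ for some linear functionals $\lambda_{m}$. Each $b_{m'}$ is invariant, so $b_{m'}=b_{m'}P=\sum_{m}\nu^{c(m,m')}\lambda_{m}$. Therefore
\[
P=\sum_{m,m'\in\M}\left(A(\nu)^{-1}\right)_{m,m'}\,\theta_{m}\,b_{m'}.
\]

Place the input of each tensor factor at the upper end of its letter, and the output at the lower end. At each vertex of $C$, contract the two ends that meet there, using $b$, $\theta$ or composition as appropriate. This is a linear functional on $\mathrm{End}(V^{\otimes\I})$. By the rule for loops, it sends $\bigotimes_{I}g_{I}$ to $\varepsilon^{\ell}\prod_{j}\tr w_{j}(g_{1},\ldots,g_{r})$, and $\theta_{m}b_{m'}$ to $\nu^{c_{o}(m,m')}$. Apply it to the two expressions for $P$.
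\end{proof}

\subsection{Expansion at infinity}

\begin{prop}\label{prop:series}
For complex $q$ with $|q|>Q$,
\[
W(q+1)=\sum_{\dd}(-1)^{k(\dd)}\,q^{\chi(\Sigma_{\dd})},
\]
where the sum is over all diagrams and converges absolutely.
\end{prop}

\begin{proof}
We may assume that $\M\neq\emptyset$. Give a disc the weight $q$ and a M\"obius band the weight $1$, so that the two fillings of a hole have total weight $q+1$. Write $A(q+1)=q^{L}(1+E)$. Then
\[
q^{L}E_{m,m'}=(q+1)^{c(m,m')}-\delta_{m,m'}\,q^{L}
\]
is the total weight of the fillings that Definition \ref{def:diagram} permits for a layer between $m$ and $m'$. Expanding $(1+E)^{-1}$ gives
\[
W(q+1)=\sum_{k\ge0}(-1)^{k}q^{-(k+1)L}\sum_{m_{0},\ldots,m_{k}}(q+1)^{c_{o}(m_{0},m_{k})}\prod_{i=1}^{k}q^{L}E_{m_{i-1},m_{i}}.
\]
By (\ref{eq:chi}), this is the asserted sum.

It remains to justify the expansion. Every row of $A(\nu)$ has sum $\prod_{x}\prod_{j=0}^{L_{x}-1}(\nu+2j)$. Indeed, fix a pair of $m$ belonging to $x$. Either $m'$ contains this pair, which gives a factor $\nu$, or it joins the first letter of the pair to one of $2L_{x}-2$ other letters. In each case we can contract the pair and induct. The entries of $E$ are polynomials in $q^{-1}$ with non-negative coefficients. So the absolute values of all the monomials in a row of $E$ add up to
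\[
\prod_{x\in B}\prod_{j=0}^{L_{x}-1}\Bigl(1+\frac{2j+1}{|q|}\Bigr)-1\ \le\ \exp\Bigl(\frac{1}{|q|}\sum_{x\in B}L_{x}^{2}\Bigr)-1\ <\ 1.\qedhere
\]
\end{proof}

\section{The complex of slices}\label{sec:complex}

In this section we fix an admissible map $(\Sigma,f)$.

\subsection{Definition of the complex}

Remove from $\Sigma$ the vertices of $C$ and the midpoints of the letters. A disc component loses at least four points, since a single letter is not trivial in $\F_{r}$. So what remains has a hyperbolic metric with geodesic boundary in which the removed points are ideal vertices. Fix such a metric.

An arc joining two different letters is \emph{straightened} by sliding its ends to the midpoints and pulling it tight to a simple geodesic. We use the usual properties of this operation (see \cite[\S1.2]{FM}; the arguments do not involve orientability).
\begin{itemize}
\item Two arcs give the same geodesic exactly when they are homotopic with their ends kept in the same letters.
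\item Disjoint arcs give geodesics that are equal, or disjoint except at their ends. The order of the arcs along a letter agrees weakly with the order of the geodesics at its midpoint.
\item A family of disjoint arcs can be isotoped, with ends sliding along letters, into any neighborhood of the union of its geodesics.
\end{itemize}
Two slices are \emph{parallel} if they give the same geodesics. The class of a slice $a$ is written $[a]$.

\begin{defn}[Complex of slices]
The simplicial complex $K=K(\Sigma,f)$ has the classes of slices as its vertices. Its simplices are the sets $\{[a_{0}],\ldots,[a_{k}]\}$, where $(a_{0},\ldots,a_{k})$ is a stack.
\end{defn}

Condition (S1) depends only on the homotopy class of $f$, so $\MCG(f)$ acts on $K$. We record that cutting a surface along arcs is injective on homotopy classes of paths, by van Kampen's theorem.

\begin{lem}\label{lem:stacks}
\begin{enumerate}
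\item Two stacks whose corresponding slices are parallel differ by an isotopy of $\Sigma$ that fixes $C$.
\item In a stack, $a_{i-1}$ and $a_{i}$ are parallel if and only if the $i$th layer consists of $L$ holes that all bound discs.
\item The $k$-simplices of $K$ are represented by the stacks $(a_{0},\ldots,a_{k})$ in which no two consecutive slices are parallel. The order of the vertices $[a_{0}],\ldots,[a_{k}]$ is determined by the simplex.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Part 1.} Corresponding arcs have the same ends and are homotopic. Homotopic arcs differ by an ambient isotopy that fixes the boundary \cite[Thm.~3.1]{Ep}, so we can make one pair of arcs coincide. Cut along this arc. The remaining pairs are still homotopic in the cut surface, and we repeat.

\emph{Part 2.} If the slices are parallel, apply Part 1 to the given stack and to the stack in which $a_{i}$ is replaced by a copy of $a_{i-1}$ pushed slightly upwards. This push is possible by (S2). Conversely, if there are $L$ holes, then each runs along one arc of $a_{i-1}$ and one arc of $a_{i}$. The discs provide homotopies between these arcs.

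\emph{Part 3.} If $a$ precedes $a'$ in a stack, then at every midpoint the geodesic of $a$ lies weakly below that of $a'$. The latter relation is a partial order on classes of slices. So the order of the classes in a stack is determined, and equal classes occur consecutively.
\end{proof}

\subsection{Contractibility}\label{subsec:contractible}

\begin{thm}\label{thm:contractible}
The complex $K$ is contractible.
\end{thm}

\begin{proof}
Let $K_{0}\subset K$ be a finite subcomplex, possibly empty. We construct a contractible space $X$ and maps
\[
K_{0}\xrightarrow{\ \Psi\ }X\xrightarrow{\ \Phi\ }K
\]
whose composition is homotopic to the inclusion. Then $K$ is non-empty and every map from a sphere to $K$ is nullhomotopic, so Whitehead's theorem finishes the proof.

\medskip\noindent\textbf{I. The space $X$.}
Triangulate $\Sigma$ so that the ends and midpoints of the letters are vertices, and the finitely many geodesics coming from vertices of $K_{0}$ are unions of edges. Let $\hat{\Sigma}\to\Sigma$ be the pullback under $f$ of the covering $T\to\wedger$. It comes with a free action of $\F_{r}$ and an equivariant map $\hat{f}\colon\hat{\Sigma}\to T$. Condition (S1) says that $\hat{f}$ sends the two ends of a lift of $\alpha$ into the same edge of $T$.

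Let $X$ be the space of equivariant maps $h$ from the vertex set of $\hat{\Sigma}$ to $T$ that agree with $\hat{f}$ on boundary vertices. The values of $h$ may be arbitrary points of $T$. If $\Sigma$ has $d$ interior vertices, then $X\cong T^{d}$, which is contractible. We extend each $h\in X$ equivariantly over the edges by geodesics in $T$, taking $h=\hat{f}$ on the boundary.

\medskip\noindent\textbf{II. Level sets.}
Call $t\in(0,1)$ \emph{regular} for $h$ if $h$ sends no vertex to a point of height $t$. All but finitely many $t$ are regular, and $\frac12$ is not. A point $p\in T$ of regular height separates $T$ into a lower and an upper half. So in any triangle of $\hat{\Sigma}$, either no side passes through $p$, or exactly two sides do, once each. In the latter case, join the two preimages of $p$ by a straight segment. Segments for different points $p,p'$ are disjoint: $p'$ lies in one half of $T-\{p\}$, so their ends do not interlace.

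The segments for all $p$ of height $t$ form an invariant $1$-manifold. It descends to a compact $1$-manifold in $\Sigma$ that meets every letter once, at height $t$. Discard its closed components, and call what remains $a(h,t)$. This is a slice. Condition (S1) holds because $\hat{f}$ sends both ends of a lifted arc to the same point $p$. Condition (S2) holds because one side of that arc faces the upper half of $T-\{p\}$ along its whole length. For any increasing finite sequence of regular heights, these slices form a stack.

\medskip\noindent\textbf{III. The map $\Phi$.}
Let $h_{t}(v)$ be the vertex of $T$ that can be reached from $h(v)$ without crossing height $t$. The function $h_{t}$ determines the sequence of points of height $t$ that each edge of $\hat{\Sigma}$ passes through, and hence determines $[a(h,t)]$. In particular, only finitely many classes occur as $t$ varies and $h$ ranges over a bounded subset of $X$. Define
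\[
\Phi(h)\defi\int_{0}^{1}[a(h,t)]\,dt.
\]
That is, the barycentric coordinate of $\Phi(h)$ at a vertex of $K$ is the measure of the set of $t$ that give this vertex. By Step II this is a point of $K$. If every $h(v)$ moves by at most $\eta$, then $h_{t}$ is unchanged for all $t$ outside a set of measure at most $d\eta$. So $\Phi$ is continuous.

\medskip\noindent\textbf{IV. The map $\Psi$.}
For a simplex $\sigma$ of $K_{0}$, let $X_{\sigma}$ be the set of $h\in X$ that are constant on every lift of every geodesic of $\sigma$. These geodesics are disjoint except at their ends. By (S1), the two ends of each lift have the same image under $\hat{f}$. The condition therefore prescribes consistent values at some vertices and leaves the others free. So $X_{\sigma}$ is a product of copies of $T$, or a point, and is contractible.

Let $\St(\sigma)$ be the union of the closed simplices of $K$ that contain $\sigma$. It is a cone, hence contractible. We claim that
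\begin{equation}
\Phi(X_{\sigma})\subset\St(\sigma).\label{eq:star}
\end{equation}
Indeed, for $h\in X_{\sigma}$ the geodesics of $\sigma$ lie at height $\frac12$, so they miss every $a(h,t)$. Choose finitely many regular heights that realize all the classes $[a(h,t)]$. Take a stack representing $\sigma$ very close to its geodesics, and insert it between the chosen slices with $t<\frac12$ and those with $t>\frac12$. The result is a stack, which proves (\ref{eq:star}).

Both $X_{\sigma}$ and $\St(\sigma)$ shrink as $\sigma$ grows. By induction over the skeleta of the barycentric subdivision of $K_{0}$, we can therefore construct $\Psi$ so that it sends the simplex of each chain $\sigma_{0}\subset\cdots\subset\sigma_{j}$ into $X_{\sigma_{0}}$. By (\ref{eq:star}), $\Phi\circ\Psi$ sends this simplex into $\St(\sigma_{0})$, and so does the inclusion. A second induction over skeleta, using the contractibility of the stars, gives a homotopy between these two maps.
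\end{proof}

\section{The action of \texorpdfstring{$\MCG(f)$}{MCG(f)} on the complex of slices}\label{sec:action}

\subsection{\texorpdfstring{$L^{2}$}{L2}-invariants}\label{subsec:L2}

Every discrete group $\Gamma$ has $L^{2}$-Betti numbers $b_{p}^{(2)}(\Gamma)\in[0,\infty]$; see \cite[Ch.~6]{L}. If their sum is finite, one defines $\chi^{(2)}(\Gamma)\defi\sum_{p}(-1)^{p}b_{p}^{(2)}(\Gamma)$. We need only the following general fact.

\begin{thm}[Cheeger--Gromov, L\"uck]\label{thm:L2}
Let $\Gamma$ act simplicially on a contractible simplicial complex $K$. Suppose that the stabilizer of each simplex fixes it pointwise, and either is trivial or has a central element of infinite order. If the simplices with trivial stabilizer form finitely many orbits, then $\chi^{(2)}(\Gamma)$ is defined and equals the sum of $(-1)^{\dim\sigma}$ over these orbits.
\end{thm}

This combines three published results. A group with an infinite amenable normal subgroup has vanishing $L^{2}$-Betti numbers (\cite{CG}, \cite[Thm.~7.2]{L}). Given this property of the infinite stabilizers, the $L^{2}$-Betti numbers of $\Gamma$ equal those of its action on $K$ \cite[Thm.~6.54]{L}. Finally, the Euler--Poincar\'e formula \cite[Thm.~6.80(1)]{L} says that these numbers have finite sum, and that their alternating sum is $\sum(-1)^{\dim\sigma}/|\Gamma_{\sigma}|$ over all orbits, where $1/\infty=0$.

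\subsection{Stabilizers}

Let $\Gamma=\MCG(f)$ act on $K=K(\Sigma,f)$. By Lemma \ref{lem:stacks}, a $k$-simplex is represented by a stack of $k+1$ slices that is unique up to isotopy. We call the simplex almost-filling if this stack is.

\begin{lem}\label{lem:stabilizers}
The stabilizer $\Gamma_{\sigma}$ of a simplex $\sigma$ fixes it pointwise. If $\sigma$ is almost-filling, then $\Gamma_{\sigma}$ is trivial. Otherwise $\Gamma_{\sigma}$ has a central element of infinite order.
\end{lem}

\begin{proof}
An element of $\Gamma_{\sigma}$ preserves the order of the vertices, so it fixes each of them. By Part 1 of Lemma \ref{lem:stacks}, it has a representative that fixes $C$ and the stack pointwise. This representative restricts to a homeomorphism of each piece that is the identity on its boundary. Such a homeomorphism of a disc or a M\"obius band is isotopic to the identity relative to the boundary (\cite[Lem.~2.1]{FM}, \cite[Thm.~3.4]{Ep}). This settles the almost-filling case.

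Now let $Z$ be a piece of any other type. Let $\delta$ be a boundary circle of $Z$, and let $D$ be the Dehn twist in a collar of $\delta$ inside $Z$. By (\ref{eq:null}) and (H), $D$ preserves the homotopy class of $f$. It also fixes the stack, so $D\in\Gamma_{\sigma}$. It is central, because the representatives above can be isotoped to fix the collar.

To see that $D$ has infinite order, choose $v\in\delta\cap C$. Since $Z$ is not a disc, $\delta$ is a non-trivial element of the free group $\pi_{1}(Z,v)$. If $Z$ has a second boundary circle, take a path $\beta$ in $Z$ from $v$ to a point of $C$ on that circle. Then $D^{j}(\beta)\simeq\delta^{j}\beta$. If it does not, then $\pi_{1}(Z,v)$ has rank at least two, so some loop $\beta$ commutes with no non-trivial power of $\delta$. Then $D^{j}(\beta)\simeq\delta^{j}\beta\delta^{-j}$. In either case, for $j\neq0$ the paths $D^{j}(\beta)$ and $\beta$ are not homotopic in $Z$, and hence not in $\Sigma$.
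\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{prop}\label{prop:euler}
For every admissible $(\Sigma,f)$, the number $\chi^{(2)}(\MCG(f))$ is defined, and
\[
\chi^{(2)}(\MCG(f))=\sum_{\dd\,:\,(\Sigma_{\dd},f_{\dd})\approx(\Sigma,f)}(-1)^{k(\dd)}.
\]
\end{prop}

\begin{proof}
An almost-filling $k$-simplex determines a sequence of matchings and a filling of each hole. By Parts 2 and 3 of Lemma \ref{lem:stacks}, these data form a diagram $\dd$ of length $k$. It depends only on the $\Gamma$-orbit of the simplex. Lemma \ref{lem:rigid} shows that $(\Sigma_{\dd},f_{\dd})\approx(\Sigma,f)$, and that two simplices with the same diagram lie in the same orbit. Conversely, if $(\Sigma_{\dd},f_{\dd})\approx(\Sigma,f)$, then the cores of the bands of $\Sigma_{\dd}$ are carried to a stack in $\Sigma$. By Lemma \ref{lem:stacks} again, it represents a $k(\dd)$-simplex, whose diagram is $\dd$.

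Thus the orbits of almost-filling simplices correspond bijectively to the diagrams in the sum. There are finitely many of these, since they all have Euler characteristic $\chi(\Sigma)$. Theorem \ref{thm:contractible} and Lemma \ref{lem:stabilizers} allow us to apply Theorem \ref{thm:L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first two assertions follow from Proposition \ref{prop:euler}, because only finitely many diagrams have a given Euler characteristic. Group the terms of Proposition \ref{prop:series} by the class of $(\Sigma_{\dd},f_{\dd})$. For $|q|>Q$ we obtain the absolutely convergent sum
\[
W(q+1)=\sum_{[(\Sigma,f)]\in\sur(\wl)}q^{\chi(\Sigma)}\,\chi^{(2)}(\MCG(f)).
\]
Collecting equal powers of $q$ therefore gives the Laurent expansion of $W(q+1)$ at infinity. By (\ref{eq:invertible}), this function is holomorphic for $|q|>2N-1$, so its Laurent series converges absolutely to it throughout that region. Now apply Proposition \ref{prop:weingarten}, with $q=n-1$ for $\Or(n)$ and $q=-2n-1$ for $\Sp(n)$.
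\end{proof}

\section{Some examples}\label{sec:examples}

\begin{example}
Let $w=x^{2}y^{2}$. There is a single matching, with $c=2$ and $c_{o}=1$, so $W(\nu)=1/\nu$. One diagram has $\chi=-1$; it has length $0$ and its hole is filled by a disc. Three diagrams have $\chi=-2$. One of them has length $0$ and its hole is filled by a M\"obius band. The other two have length $1$, with a M\"obius band in one of the two holes of the layer and discs elsewhere. These diagrams give the first terms of
\[
\frac{1}{q+1}=\frac{1}{q}+\frac{1-2}{q^{2}}+\cdots.
\]
This agrees with \cite[Table 2]{MP2}, where the group $\MCG(f)$ responsible for the second term is identified as $\F_{2}$.
\end{example}

\begin{example}[The range of convergence]\label{ex:range}
Let $w=[x,y]^{2}$, so that $N=2$. For $n\ge3$ and $g\in\Or(n)$, we have $\tr(g^{2})=1+\psi_{+}(g)-\psi_{-}(g)$. Here $\psi_{+}$ and $\psi_{-}$ are the irreducible characters of the traceless symmetric square and the exterior square. By Frobenius' formula, the mean of an irreducible character at a random commutator is the reciprocal of its degree. Hence
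\[
\mathcal{T}r_{w}^{\Or}(n)=1+\frac{2}{(n+2)(n-1)}-\frac{2}{n(n-1)}=1-\frac{4}{n(n-1)(n+2)},
\]
as recorded in \cite[Table 1]{MP2}. As a function of $q=n-1$, this has a pole at $q=-3$. Its Laurent series in $(n-1)^{-1}$ therefore diverges at $n=3$ and $n=4$, although $N/\log2<3$. For this word the range $n>2N$ in (\ref{eq:main-O}) is optimal.
\end{example}

\begin{thebibliography}{MP19}

\bibitem[BBM]{BBM} M.~Bestvina, K.-U.~Bux and D.~Margalit, \emph{The dimension of the Torelli group}, J. Amer. Math. Soc. \textbf{23} (2010), 61--105.

\bibitem[CG]{CG} J.~Cheeger and M.~Gromov, \emph{$L_{2}$-cohomology and group cohomology}, Topology \textbf{25} (1986), 189--215.

\bibitem[CM]{CM} B.~Collins and S.~Matsumoto, \emph{On some properties of orthogonal Weingarten functions}, J. Math. Phys. \textbf{50} (2009), 113516.

\bibitem[C\'S]{CS} B.~Collins and P.~\'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. \textbf{264} (2006), 773--795.

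\bibitem[Cul]{Cu} M.~Culler, \emph{Using surfaces to solve equations in free groups}, Topology \textbf{20} (1981), 133--145.

\bibitem[Eps]{Ep} D.~B.~A.~Epstein, \emph{Curves on 2-manifolds and isotopies}, Acta Math. \textbf{115} (1966), 83--107.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem[Hat]{Ha} A.~Hatcher, \emph{The cyclic cycle complex of a surface}, arXiv:0806.0326.

\bibitem[LZ]{LZ} G.~I.~Lehrer and R.~B.~Zhang, \emph{The Brauer category and invariant theory}, J. Eur. Math. Soc. \textbf{17} (2015), 2311--2351.

\bibitem[L\"uc]{L} W.~L\"uck, \emph{$L^{2}$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem[MP15]{MP0} M.~Magee and D.~Puder, \emph{Word measures on unitary groups}, arXiv:1509.07374.

\bibitem[MP19]{MP1} M.~Magee and D.~Puder, \emph{Matrix group integrals, surfaces, and mapping class groups I: $\mathrm{U}(n)$}, Invent. Math. \textbf{218} (2019), 341--411.

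\bibitem[MP24]{MP2} M.~Magee and D.~Puder, \emph{Matrix group integrals, surfaces, and mapping class groups II: $\Or(n)$ and $\Sp(n)$}, Math. Ann. \textbf{388} (2024), 1437--1494. Numbering refers to arXiv:1904.13106.

\bibitem[Nov]{No} M.~Novaes, \emph{Expansion of polynomial Lie group integrals in terms of certain maps on surfaces, and factorizations of permutations}, J. Phys. A \textbf{50} (2017), 075201.

\bibitem[Wey]{We} H.~Weyl, \emph{The Classical Groups: Their Invariants and Representations}, Princeton University Press, 1939.

\bibitem[ZJ]{ZJ} P.~Zinn-Justin, \emph{Jucys--Murphy elements and Weingarten matrices}, Lett. Math. Phys. \textbf{91} (2010), 119--127.

\end{thebibliography}

\end{document}
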